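\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\widehat{\mathbb{Z}}_p}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bq}{/\!\!/}

\title[Highly connected orbifolds of nonnegative curvature]{Highly connected orbifolds of nonnegative curvature and their local groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

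\begin{document}

\begin{abstract}
We construct compact bad orbifolds of nonnegative sectional curvature that are arbitrarily highly connected. They are biquotients of compact Lie groups. For every $k\geq 60$ we determine exactly which finite groups are local groups of $k$-connected biquotient orbifolds. The obstruction comes from $K$-theory and does not involve the dimension. It extends to quotients of arbitrary closed manifolds with torsion-free homology by simply connected groups.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy groups of an orbifold $\Orb$ are those of its classifying space $B\Orb$ \cite{Hae84}. They are sensitive to singularities. Answering a question of Davis \cite{Da11}, Lytchak showed that an orbifold is a manifold if all of them vanish \cite{Ly13}. The same phenomenon is behind the classification of Riemannian foliations of spheres \cite{LW16}.

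A simply connected orbifold with a singular point is \emph{bad}, i.e.\ it is not covered by a manifold. Lytchak pointed out that he knew of no $4$-connected bad orbifold, and asked whether highly connected ones exist. Lange and Radeschi showed that they do \cite{LR23}. Their examples are obtained by surgery from cones over lens spaces, and they come with no control on the curvature.

The bad orbifolds that one meets in Riemannian geometry are of a different kind. Many of them are \emph{biquotients} $H\bq G$, that is, quotients of a compact Lie group $H$ by an almost free action of a compact Lie group $G$ through left and right translations. Such orbifolds have nonnegative sectional curvature. They include the weighted complex and quaternionic projective spaces \cite{GG88} and the examples in \cite{FZ07,Ke12,Ye15,CR26}. The $3$-connected $4$-orbifold and the $2$-connected $5$-orbifold in \cite{LR23} are biquotients as well. We are not aware of any $4$-connected bad orbifold of nonnegative curvature in the literature.

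Our first result answers Lytchak's question in this geometric class, by an explicit construction.

\begin{maintheorem}\label{thm:stiefel}
For every $m\geq 3$ and all sufficiently large $n$ there is an $(m-1)$-connected bad orbifold $\Spin(n)\bq\Spin(m)$ with nonnegative sectional curvature and positive Ricci curvature. Its nontrivial local groups have order $2$, and it has the same dimension and homotopy groups as the Stiefel manifold $\Spin(n)/\Spin(m)$.
\end{maintheorem}

One then wants to know which singularities can occur. The upper bounds for the connectivity considered in \cite{Ly13,LR23} grow with the dimension, and we make no use of them. We prove a bound that depends on the local groups instead.

\begin{maintheorem}\label{thm:torsionfree}
Let $p$ be a prime and let $M$ be a closed manifold whose integral homology has no $p$-torsion. Let a simply connected compact Lie group $G$ act almost freely on $M$ with trivial principal isotropy, and suppose that the orbifold $M/G$ is $2p$-connected. If $p$ is odd and $G$ has an exceptional simple factor, suppose also that $M/G$ is $60$-connected. Then no local group of $M/G$ contains an element of order $p$.
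\end{maintheorem}

The action in this theorem is arbitrary. The number $2p$ is optimal for every odd prime, see Theorem \ref{thm:existence}. Theorem \ref{thm:stiefel} shows that the assumption on the torsion cannot be dropped.

For biquotients we obtain a complete answer, which is our main result.

\begin{maintheorem}\label{thm:classification}
Let $k\geq 60$. A finite group $\Gamma$ is a local group of some $k$-connected biquotient orbifold if and only if the following hold:
\begin{enumerate}
\item $\Gamma$ has a normal subgroup of odd order whose quotient is an elementary abelian $2$-group;
\item $k\leq 2p-1$ for every odd prime $p$ that divides $|\Gamma|$;
\item $k\leq 2p-3$ for every odd prime $p$ such that $\Gamma$ contains a dihedral group of order $2p$.
\end{enumerate}
These conditions are sufficient for all $k\geq 4$, and the orbifold can be chosen to have positive Ricci curvature in addition to nonnegative sectional curvature.
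\end{maintheorem}

The starting point for the obstructions is Lytchak's observation that the orbit map $G\to M$ factors through $G/\Gamma$ for every isotropy group $\Gamma$ \cite{Ly13}. We study this map in $K$-theory rather than in cohomology. The $\lambda$-operations move the obstruction into degree at most $2p$, in the spirit of the solution of the Hopf invariant problem by Adams and Atiyah \cite{AA66}. For the construction we regard a two-sided action on a special unitary group as a virtual representation $F$. Elements with fixed points are zeros of the character of $F$, while the connectivity of the quotient only depends on $F$ modulo the square of the augmentation ideal. Prescribing both is an interpolation problem in the representation ring.

\subsection{Summary of the results}
For a finite group $\Gamma$ let $\kappa_b(\Gamma)$ be the supremum of all $k$ such that $\Gamma$ is a local group of a $k$-connected biquotient orbifold. Theorem \ref{thm:classification} can be restated as follows.

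\begin{maincor}
We have $\kappa_b(\Gamma)=\infty$ if and only if $\Gamma$ is an elementary abelian $2$-group. If $\Gamma$ satisfies condition (1) of Theorem \ref{thm:classification} and the least odd prime divisor of $|\Gamma|$ is $p\geq 31$, then $\kappa_b(\Gamma)$ equals $2p-3$ if $\Gamma$ contains a dihedral group of order $2p$, and $2p-1$ otherwise. In all remaining cases $\kappa_b(\Gamma)<60$.
\end{maincor}

Theorem \ref{thm:torsionfree} and the last part of Theorem \ref{thm:existence} give a second classification.

\begin{maincor}
Let $w\geq 30$. A finite group is a local group of a $2w$-connected orbifold $M/G$ as in Theorem \ref{thm:torsionfree}, with $H_*(M;\Z)$ torsion-free, if and only if its order is prime to $w!$.
\end{maincor}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects what we need about biquotients and representation rings. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:stiefel} and of the sufficiency in Theorem \ref{thm:classification}. Theorem \ref{thm:torsionfree} and the necessity are proved in Section \ref{sec:obstructions}.

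Two questions are left open. The number $60$ comes from the group $E_8$, and we have not tried to optimize it.

\begin{qst}
What are the values of $\kappa_b(\Gamma)$ below $60$?
\end{qst}

\begin{qst}
Is the connectivity of compact orbifolds of nonnegative sectional curvature with a local group of order $3$ bounded?
\end{qst}

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbifolds and biquotients}
All orbifolds are smooth and effective, and all actions are smooth. A map is $k$-connected if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$. Let a compact connected Lie group $G$ act almost freely on a connected manifold $M$ with trivial principal isotropy. Then the local groups of $\Orb=M/G$ are the isotropy groups, and $B\Orb$ is the Borel construction $M_G=M\times_GEG$. By the fibration $G\to M\to M_G$, the orbifold is $k$-connected if and only if an orbit map $o\colon G\to M$ is $k$-connected.

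Two homomorphisms $\rho_1,\rho_2\colon G\to H$ of compact Lie groups define the action $g\cdot h=\rho_1(g)h\rho_2(g)^{-1}$. If it is almost free, then its orbit space $H\bq G$ is a Riemannian orbifold with respect to any bi-invariant metric on $H$. We call it a \emph{biquotient orbifold}. An element $g$ has a fixed point if and only if $\rho_1(g)$ and $\rho_2(g)$ are conjugate. For connected groups we have $o_*=\rho_{1*}-\rho_{2*}$ on homotopy groups.

By O'Neill's formula, the plane determined by orthonormal horizontal vectors $X,Y$ has curvature at least $\frac14|[X,Y]|^2$. So the sectional curvature is nonnegative. If $\mathrm{Ric}(X,X)=0$, then the centralizer of $X$ contains the horizontal space, which has codimension $\dim G$. Hence the Ricci curvature is positive provided that
\begin{equation}\label{eq:ricci}
\text{all nonzero adjoint orbits of $H$ have dimension larger than $\dim G$.}
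\end{equation}

The next lemma is the orbifold version of \cite[Lemma~3.1]{To02}.

\begin{lem}\label{lem:reduction}
A $2$-connected biquotient orbifold $\Orb$ can be written as $H\bq G$ with $G$ and $H$ simply connected and with trivial principal isotropy.
\end{lem}
\begin{proof}
Passing to a component of $H$ and to the identity component of $G$ replaces $\Orb$ by an orbifold cover, so we can assume that both groups are connected. If $\Gamma_0$ is the principal isotropy group, there is a fibration $B\Gamma_0\to H_G\to B\Orb$. Thus $\pi_2(H_G)=0$ and $\pi_1(H_G)\cong\Gamma_0$, and the orbit map is an isomorphism on $\pi_1\otimes\Q$. The universal covers therefore have the form $\tilde G=\R^a\times G'$ and $\tilde H=\R^a\times H'$ with $G',H'$ compact, and the first $\R^a$ acts simply transitively on the second. It follows that $H'\bq G'=\tilde H/\tilde G$. This orbifold covers $\Orb$, so it equals $\Orb$. The principal isotropy group of the new presentation is $\pi_1(H'_{G'})=1$.
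\end{proof}

\subsection{Representations and homotopy groups}
Let $R(G)$ be the complex representation ring of a compact Lie group $G$, and let $I(G)$ be its augmentation ideal. We identify virtual representations with their characters. On $I(G)/I(G)^2$ the exterior powers $\lambda^r$, $r\geq1$, are additive, and the Adams operations are $\psi^r=(-1)^{r-1}r\lambda^r$.

For $x\in I(G)$ and $\alpha\in\pi_{2i-1}(G)=\pi_{2i}(BG)$ let $\langle x,\alpha\rangle\in\tilde K(S^{2i})=\Z$ be the pullback of $x$. This pairing is natural and biadditive, it vanishes on $I(G)^2$, and
\begin{equation}\label{eq:lambda}
\langle\lambda^rx,\alpha\rangle=(-1)^{r-1}r^{i-1}\langle x,\alpha\rangle .
\end{equation}

The \emph{classical} simple groups are $\SU(n)$ and $\Sp(n)$ for $n\geq2$ and $\Spin(n)$ for $n\geq7$. Their \emph{size} is the real dimension $2n$, $4n$ or $n$ of the standard representation. In rank larger than $8$ this is the least dimension of a nontrivial real representation. We write $V$ for the standard complex representation, and $v=V-\dim V$. For even $n$ let $\delta=\Delta^+-\Delta^-$ be the difference of the half-spin representations of $\Spin(n)$. We use the following standard facts, see \cite{Bo59,MT91} and \cite[Chapter~VI]{BtD85}.

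\begin{enumerate}
\item[(R1)] Let $G$ be classical of size larger than $2i$, where $i\geq2$. If $G=\SU(n)$, then $\langle v,\cdot\rangle\colon\pi_{2i-1}(G)\to\Z$ is an isomorphism. In the other cases $\pi_{2i-1}(G)$ has order at most $2$ for odd $i$. For even $i$ it is infinite cyclic, with a generator $\gamma$ such that $\langle v,\gamma\rangle\in\{1,2\}$. The value is $1$ for $G=\Sp(n)$ and $i=2$.
\item[(R2)] For simply connected $G$ the group $I(G)/I(G)^2$ is the sum of the corresponding groups of the simple factors. For a classical factor it is generated by the $\lambda^rv$ and, in the case of $\Spin(n)$, by the elements $\Delta-\dim\Delta$, where $\Delta$ is an irreducible spin representation. We have $\dim\Delta=2^{\lfloor(n-1)/2\rfloor}$. After inverting $2$, the spin representations can be omitted for odd $n$ and replaced by $\delta$ for even $n$.
\item[(R3)] The element $\delta$ vanishes on $\Spin(n-1)$, and hence on $\pi_{2i-1}(\Spin(n))$ for $2i<n$. The class $\tau\in\pi_{n-1}(\Spin(n))$ of the tangent bundle of $S^n$ is trivial in $\Spin(n+1)$, and $\langle\delta,\tau\rangle=\pm2$.
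\end{enumerate}

\subsection{Cyclic groups}
Let $C$ be a finite cyclic group. For $x\in I(C)$ let $\mu(x)$ be the supremum of all $j$ with $x\in I(C)^j$. By \cite[\S8]{At61}, we have $\mu(x)\geq j$ if and only if $x$ vanishes in the $K$-theory of the $(2j-2)$-skeleton of $BC$, or equivalently of the $(2j-1)$-skeleton. Moreover, $I(C)^j/I(C)^{j+1}\cong H^{2j}(BC;\Z)$. By comparison with spheres, $\lambda^r$ acts on this quotient as $(-1)^{r-1}r^{j-1}$, and complex conjugation acts as $(-1)^j$.

If $C\subset G$ fixes a point of $M$, then $BC\to BG$ factors through $M_G$. So if $M_G$ is $k$-connected, then
\begin{equation}\label{eq:filtration}
\mu(x|_C)>k/2\qquad\text{for all }x\in I(G).
\end{equation}

Suppose that $C$ has prime order $p$. Evaluation at a generator identifies $I(C)$ with the ideal $(1-\zeta)$ of $\Z[\zeta]$, where $\zeta=e^{2\pi\sqrt{-1}/p}$. The function $\mu$ is the corresponding valuation, and $pI(C)=I(C)^p$. If $x\neq0$ and $p^s$ is the largest power of $p$ that divides the multiplicities of all nontrivial characters in $x$, it follows that
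\begin{equation}\label{eq:valuation}
s(p-1)<\mu(x)\leq(s+1)(p-1).
\end{equation}

\section{Examples \& Constructions}\label{sec:examples}

\subsection{Two explicit constructions}
We begin with a small example that illustrates the general method.

\begin{prp}
Let $\SU(4)$ act on $\SU(6)$ by $\rho_1=\Lambda^2V$ and $\rho_2=\overline V\oplus\Co^2$. The quotient is a $6$-connected bad orbifold of dimension $20$.
\end{prp}
\begin{proof}
If $g$ has a fixed point, then $\Lambda^2g$ has the eigenvalue $1$, so the eigenvalues of $g$ have the form $a^{\pm1},b^{\pm1}$. The condition for a fixed point is then that these four numbers agree with $(ab)^{\pm1},(a/b)^{\pm1}$. This happens precisely if $g=1$ or if the eigenvalues of $g$ are the four primitive fifth roots of unity. So the action is almost free but not free. The points with nontrivial isotropy form a set of dimension at most $12+7<35$, hence the principal isotropy is trivial.

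We have $\rho_1-\rho_2=\lambda^2v+4v-\overline v$. By \eqref{eq:lambda} the orbit map acts on $\pi_{2i-1}$ as $4-2^{i-1}-(-1)^i$, which is $1$ for $i=2,3$. The other homotopy groups of both groups vanish up to degree $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stiefel}]
Choose a real representation $\R^d$ of $\Spin(m)$ on which the central element $-1$ acts as $-\mathrm{id}$, and let $n\geq m+d$. Split $\R^n=\R^d\oplus\R^m\oplus\R^{n-m-d}$. Let $\rho_2\colon\Spin(m)\to\Spin(n)$ be the lift of the representation on the first summand, and let $\iota$ be the standard inclusion given by the second summand. The images commute, so $\rho_1(g)=\iota(g)\rho_2(g)$ is a homomorphism. Consider the action defined by $\rho_1$ and $\rho_2$.

The orbit map through the identity is $\iota$. In particular, the identity has trivial isotropy. If $g$ has a fixed point, then $\rho_1(g)$ and $\rho_2(g)$ have the same trace on $\R^n$. So $g$ has trace $m$ on $\R^m$, that is, $g=\pm1$. On the other hand, in the Clifford algebra we have $\rho_2(-1)=\pm e_1\cdots e_d$ and $\rho_1(-1)=-\rho_2(-1)$. Since $h=e_1e_{d+1}$ anticommutes with $e_1\cdots e_d$, the element $-1$ fixes $h$.

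Thus the quotient is a singular orbifold whose nontrivial local groups have order $2$. Its homotopy groups are the relative homotopy groups of $\iota$, which are those of the $(m-1)$-connected manifold $\Spin(n)/\Spin(m)$. Condition \eqref{eq:ricci} holds for large $n$.
\end{proof}

\subsection{Prescribing a local group}
For $w=\lfloor k/2\rfloor$, the conditions of Theorem \ref{thm:classification} are equivalent to the assumptions of the next theorem.

\begin{thm}\label{thm:existence}
Let $w\geq2$ and $\Gamma=N\rtimes E$, where $|N|$ is prime to $w!$ and $E$ is an elementary abelian $2$-group. If $w+1$ is a prime, assume that $\Gamma$ contains no dihedral group of order $2(w+1)$. Then $\Gamma$ is a local group of a $(2w+1)$-connected orbifold $H\bq G$ of positive Ricci curvature, where $G$ and $H$ are products of spin groups and special unitary groups.

If $E$ is trivial, then $\Gamma$ is also a local group of a $2w$-connected orbifold $H\bq G$ in which $G$ and $H$ are products of special unitary groups.
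\end{thm}

Spin groups and special unitary groups have no odd torsion. So the case $\Gamma=\Z/p$, $w=p-1$ shows that Theorem \ref{thm:torsionfree} is sharp for odd $p$.

We fix $w$ and $\Gamma\neq1$ as in the theorem. We regard $R(E)$ as a subring of $R(\Gamma)$ by means of the projection, and we put $I_E=|E|^w I(E)$. The first step takes place inside $R(\Gamma)$.

\begin{lem}\label{lem:ring}
There is a subgroup $A\subset I(\Gamma)$, closed under products and under $\psi^t$ for all $t$ prime to $|\Gamma|$, with the following properties.
\begin{enumerate}
\item[(i)] All elements of $A$ have trivial determinant. Moreover, $A$ contains $I_E$ and a positive multiple of $\Co[\Gamma]-|\Gamma|$.
\item[(ii)] Let $q$ be a prime, and let $\ell\colon A\to\F_q$ be additive and zero on $A^2+I_E$. If $q$ divides $|N|$, assume that for some $2\leq i\leq w$ we have $\ell\circ\psi^t=t^i\ell$ for all $t$ prime to $|\Gamma|$. Then $\ell=0$.
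\end{enumerate}
\end{lem}
\begin{proof}
If $w+1$ is a prime divisor of $|N|$, call it $p$, and let $p^c$ be the $p$-part of $|N|$. Otherwise read $p^c$ as $1$ and ignore everything that concerns $p$. Let $R'\subset R(\Gamma)$ be the subring fixed by all $\psi^t$ with $t\equiv1\pmod{p^c}$ and $t$ prime to $|\Gamma|$. Put $I'=R'\cap I(\Gamma)$. Note that $R'$ contains all virtual characters with rational values.

\emph{The condition at $p$.} Let $\Zp$ denote the $p$-adic integers, and let $L$ be the field obtained from $\Q_p$ by adjoining the $p^c$-th roots of unity. Then $R'\otimes L$ is the algebra of all $L$-valued class functions that are invariant under $g\mapsto g^t$ for the above $t$. Consider the permutation character of $\Gamma$ on the cosets of a Sylow $p$-subgroup. Its values are prime to $p$ on $p$-elements and zero elsewhere. Hence suitable powers of it converge to the characteristic function $\varepsilon$ of the set of $p$-elements, and $\varepsilon\in R'\otimes\Zp$. This idempotent splits
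\[
I'\otimes\Zp=B\times B',\qquad B=\varepsilon(I'\otimes\Zp).
\]
Here $B'$ has the unit $1-\varepsilon$, and $B\otimes_{\Zp}L$ is the algebra of all functions on the set $\Omega$ of conjugacy classes of nontrivial $p$-elements.

Choose $t_0$ prime to $|\Gamma|$ and of order $p-1$ modulo $p^c$. The map $g\mapsto g^{t_0}$ defines an action of $\Z/(p-1)$ on $\Omega$, and this action is free. For otherwise some element of $\Gamma$ would induce a nontrivial automorphism of a subgroup of order $p$. The only possible common prime divisor of $|\Gamma|$ and $p-1=w$ is $2$. So we could take this element to be an involution, and we would get a dihedral group of order $2p$.

Let $\omega\in\Zp$ be the $(p-1)$-th root of unity congruent to $t_0$, and let $B_1\subset B$ be the $\omega$-eigenspace of $\psi^{t_0}$. Each orbit in $\Omega$ is the support of an $\omega$-eigenfunction, and the powers of this function span all functions on the orbit. Therefore the non-unital $\Zp$-subalgebra $B_0$ generated by $|\Gamma|B_1$ has finite index in $B$. The operation $\psi^{t_0}$ acts on $B_0/B_0^2$ as $\omega$.

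\emph{Definition of $A$.} Put
\[
A=\{x\in I'\mid \det x=1,\ x|_E\in I_E,\ \varepsilon x\in B_0\}.
\]
The determinant is trivial on $I(\Gamma)^2$, so $A$ is closed under products. It is closed under the $\psi^t$, it contains $I_E$, and it has finite index in $I'$. This gives (i). The determinant is trivial on $B'=B'^2$ and on $B_0$, so that $A\otimes\Zp=B_0\times B'$.

\emph{Proof of (ii) if $q$ does not divide $|N|$.} Let $\pi$ be the permutation character on $\Gamma/E$, and put $z=\pi-\pi|_E\in I'$. This function vanishes on all conjugates of $E$. In particular its determinant, which has order at most $2$, is trivial. At any other element $g$, with image $\bar g\in E$, it takes the value $-|C_N(\bar g)|$. After multiplying $z$ by a power of $p$ we have $z\in A$, and the nonzero values $b_1,\dots,b_r$ of $z$ are integers prime to $q$.

For $x\in A$ the element $x_0=x-x|_E\in A$ vanishes on all conjugates of $E$. So $x_0\prod_a(z-b_a)=0$, and hence $b_1\cdots b_r\,x_0\in A^2$. It follows that $\ell(x)=\ell(x_0)=0$.

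\emph{Proof of (ii) if $q$ divides $|N|$.} If $q\neq p$, then $q-1>w$. Choose $t\equiv1\pmod{p^c}$ prime to $|\Gamma|$ such that $t$ is a primitive root modulo $q$. Then $\psi^t$ is the identity on $A$, while $t^i\not\equiv1\pmod q$. Thus $\ell=0$. If $q=p$, then $\ell$ factors through $B_0/B_0^2$, so $\ell\circ\psi^{t_0}=t_0\ell$. As $t_0^i\not\equiv t_0\pmod p$ for $2\leq i\leq p-1$, we again get $\ell=0$.
\end{proof}

By (i) we can find additive generators of $A$ of the form $U_a-n_a$, $a=1,\dots,s$, where $U_a\colon\Gamma\to\SU(n_a)$ is a faithful representation and $n_a>w+1$. Allowing repetitions, we may assume that there are characters $\chi_1,\dots,\chi_s\colon E\to\{\pm1\}$ which generate the dual of $E$. Using the pairs $(\chi_a,U_a)$ we embed $\Gamma$ into
\[
G=\prod_{a=1}^s\big(\Spin(2w+2)\times\SU(n_a)\big).
\]
Let $\delta_a,v_a\in I(G)$ be the elements $\delta$ of the $a$-th spin factor and $v$ of $\SU(n_a)$. Let $K$ be the kernel of the restriction $R(G)\to R(\Gamma)$. Note that $\delta_a\in K$.

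\begin{prp}\label{prp:interpolation}
There are $F_1,\dots,F_s\in K$ such that for all $a,b$ and all $\alpha\in\pi_{2i-1}(\SU(n_b))$ we have
\[
\langle F_a,\alpha\rangle=\langle v_a,\alpha\rangle\ \text{ if }2\leq i\leq w,\qquad
\langle F_a,\alpha\rangle\equiv\langle v_a,\alpha\rangle\bmod 2\ \text{ if }i=w+1.
\]
\end{prp}
\begin{proof}
For $h\in\{w,w+1\}$ let $J_h\subset I(G)$ be the annihilator of all the groups $\pi_{2i-1}(\SU(n_b))$ with $2\leq i\leq h$. It contains $I(G)^2$ and the augmentation ideal of the product of the spin factors. The $\lambda^r$ act additively on the finitely generated group $Q_h=I(G)/(J_h+K)$, and this group is generated by the $\lambda^rv_a$.

Suppose that $Q_h/qQ_h\neq0$ for a prime $q$. By \eqref{eq:lambda}, the group $Q_h$ is a module over the subring of $\Z^{h-1}$ generated by the vectors $((-1)^{r-1}r^{i-1})_{2\leq i\leq h}$. Every maximal ideal of this subring lies under a maximal ideal of $\Z^{h-1}$. Passing to a simple quotient of $Q_h/qQ_h$, we therefore find a surjection $\ell\colon Q_h\to\F_q$ and an integer $2\leq i\leq h$ with
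\[
\ell\circ\lambda^r=(-1)^{r-1}r^{i-1}\ell,\qquad\text{and so}\qquad\ell\circ\psi^r=r^i\ell,
\]
for all $r\geq 1$. In particular $\ell(v_a)\neq0$ for some $a$. Since $\ell$ vanishes on $K$, it is defined on the image of $I(G)$ in $R(\Gamma)$. This image contains $A$, and $\ell$ is nonzero on $A$ and zero on $A^2$. It is also zero on $I_E$. Indeed, a character $\chi$ of $E$ is a product of $j\leq\log_2|E|$ of the $\chi_a$, and the corresponding tensor product of half-spin representations restricts to $2^{wj}\chi$.

By Lemma \ref{lem:ring} this is impossible if $h=w$ or if $q=2$. So $Q_w=0$, and $Q_{w+1}$ is finite of some odd order $u$. Write $v_a=F+y$ with $F\in K$ and $y\in J_w$, and $uy=F'+y'$ with $F'\in K$ and $y'\in J_{w+1}$. Then $F_a=F+F'=v_a+(u-1)y-y'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\emph{The action.} Let $f_1,\dots,f_r$ generate the ideal $K$ of the Noetherian ring $R(G)$, and put $\Phi=\sum f_b\overline{f_b}\in K\cap I(G)^2$. This is a nonnegative function on $G$. Evaluation at a zero of $\Phi$ is a ring homomorphism $R(G)/K\to\Co$. There are only finitely many of those, since $R(G)/K\subset R(\Gamma)$ is finitely generated as a group. So $\Phi$ vanishes on only finitely many conjugacy classes, and it is positive on a small distance sphere $\Sigma$ around $1\in G$. Choose an integer $c$ so large that the characters
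\[
F_a'=F_a+\delta_a+c\,\Phi\in K
\]
have no zeros on $\Sigma$. Write $F_a'=X_a-Y_a$ with unitary representations $X_a,Y_a$ on a common vector space.

Let $W$ be a unitary representation of $G$ containing unit vectors $\xi_0$ and $\xi_1$ with isotropy groups $1$ and $\Gamma$ \cite[Theorem~0.5.2]{Br72}. For a large integer $e$ the two representations
\[
X_a\oplus W\oplus\Co^e,\qquad Y_a\oplus W\oplus\Co^e
\]
define an action of $G$ on a special unitary group $H_a$. We also let the $a$-th spin factor of $G$ act on a copy of $\Spin(n)$, as in the proof of Theorem \ref{thm:stiefel}. In this way $G$ acts on $H=\prod_a(\Spin(n)\times H_a)$. For large $e$ and $n$ condition \eqref{eq:ricci} holds.

\emph{The isotropy groups.} An element with a fixed point is a zero of $F_1'$. So no isotropy group meets $\Sigma$, and all isotropy groups are finite.

Since $X_a$ and $Y_a$ are isomorphic over $\Gamma$, there is a unitary $\Gamma$-intertwiner $h_a$ from $Y_a$ to $X_a$ of determinant one. Fix a unit vector $\eta\in\Co^e$. For a unit vector $\xi\in W$ let $r_\xi\in\SU(W\oplus\Co^e)$ send $\eta$ to $\xi$ and $\xi$ to $-\eta$, and fix the orthogonal complement of these vectors. An element of $G$ commutes with $r_\xi$ if and only if it fixes $\xi$. Consider a point of $H$ whose components are $h_a\oplus r_\xi$ in $H_a$, and fixed points of $-1$ in the spin factors. Its isotropy group is $\Gamma$ for $\xi=\xi_1$, and it is trivial for $\xi=\xi_0$.

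\emph{The connectivity.} With respect to the spin and unitary factors of $G$ and $H$, the map $o_*$ is block triangular, because the unitary factors of $G$ act trivially on the spin factors of $H$. The spin block is induced by the inclusions $\Spin(2w+2)\to\Spin(n)$, which are $(2w+1)$-connected. The unitary factors have no even homotopy groups up to degree $2w$. For $\alpha\in\pi_{2i-1}(G)$ with $2\leq i\leq w+1$, the component of $o_*\alpha$ in $\pi_{2i-1}(H_a)=\Z$ is $\langle F_a+\delta_a,\alpha\rangle$.

By Proposition \ref{prp:interpolation} the unitary block is the identity matrix for $i\leq w$. So $o_*$ is bijective up to degree $2w$. In degree $2w+1$ the unitary block is the identity modulo $2$. By (R3), the class $\tau$ of the $a$-th spin factor maps to twice a generator of $\pi_{2w+1}(H_a)$, and to zero in all other factors. Hence $o_*$ is surjective in degree $2w+1$.

If $E$ is trivial, we can omit the spin factors and the $\delta_a$ throughout. Then $o_*$ is still bijective up to degree $2w$.
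\end{proof}

\section{$K$-theory \& Obstructions}\label{sec:obstructions}

In this section $G$ is simply connected. We first show that small factors of $G$ play no role.

\begin{lem}\label{lem:small}
Let $M_G$ be $60$-connected, and let $C\subset G$ be a subgroup of prime order $p$ with a fixed point in $M$. Then $C$ projects trivially to every simple factor $G_a$ of rank at most $8$.
\end{lem}
\begin{proof}
Suppose that it does not. If $p\geq7$, then $H^*(BG_a;\F_p)$ is a polynomial ring on generators of degree at most $60$, see \cite[Chapter~VII]{MT91}. As $BC\to BG_a$ factors through $M_G$, it is zero on mod $p$ cohomology of positive degree. But a nontrivial representation of $C$ has a nonzero Chern class mod $p$, a contradiction.

If $p\leq5$, we use that $G_a$ has a faithful representation $U$ of dimension at most $256$. Then \eqref{eq:valuation} gives $\mu(U|_C-\dim U)\leq16$, which contradicts \eqref{eq:filtration}.
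\end{proof}

For a subgroup $C\subset G$ of prime order $p$ put $j=\min\{\mu(x|_C)\mid x\in I(G)\}$. Restriction to $C$ defines a nonzero homomorphism
\[
\ell_C\colon I(G)\to I(C)^j/I(C)^{j+1}\cong\F_p,
\]
which vanishes on $I(G)^2$. Let $i$ be the integer with $2\leq i\leq p$ and $i\equiv j\pmod{p-1}$. The main point is that $\ell_C$ is visible on a sphere of dimension $2i-1$, however large $j$ may be.

\begin{prp}\label{prp:spherical}
Assume that $j>p$ and that $C$ projects trivially to all exceptional factors of $G$. If $p=2$, assume that all simple factors are special unitary or symplectic groups. Then there is an $\alpha\in\pi_{2i-1}(G)$ with
\[
\ell_C(x)=\langle x,\alpha\rangle\bmod p\qquad\text{for all }x\in I(G).
\]
It has nonzero components only in classical factors of size larger than $2p$ to which $C$ projects nontrivially.
\end{prp}
\begin{proof}
By (R2) we can treat each simple factor separately. If $C$ projects trivially to a factor, we take the component of $\alpha$ to be zero. Otherwise the factor is classical and $v|_C\neq0$. Let $p^s$ be the largest power of $p$ dividing the multiplicities of all nontrivial characters of $C$ in $V$. As $\mu(v|_C)\geq j>p$, we have $s\geq1$ by \eqref{eq:valuation}.

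We claim that the size exceeds $2p$, and that $\ell_C(\delta)=0$ for a factor $\Spin(m)$ with even $m$. First, $V|_C$ is not the sum of $p$ copies of one character, because then $\mu(v|_C)=p$. So $\dim_\Co V>p$, which settles the unitary and symplectic cases. For $\Spin(m)$ the prime $p$ is odd, and the nontrivial characters come in conjugate pairs. If $C$ fixes a nonzero vector of $\R^m$, then $m>2p$, and $\delta|_C=0$ if $m$ is even. Otherwise $m$ is a multiple of $2p^s$, and $\delta|_C$ is a product of $m/2$ factors $\chi-\overline\chi$ with $\chi\neq1$. So $m/2=\mu(\delta|_C)\geq j>p$. Thus $m/2\geq2p$ if $s=1$, and $m/2\geq p^s$ if $s\geq2$. In both cases
\[
\mu(\delta|_C)=m/2>(s+1)(p-1)\geq\mu(v|_C)\geq j,
\]
and the claim follows.

If $\ell_C(v)=0$, we take the component $\alpha_a$ of $\alpha$ to be zero. If $\ell_C(v)\neq0$, $p$ is odd and $V$ is self-conjugate, then $j$ and $i$ are even. So in all cases (R1) provides an $\alpha_a$ with $\langle v,\alpha_a\rangle\equiv\ell_C(v)$. Since $r^{j-1}\equiv r^{i-1}\pmod p$ for all $r$, we get
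\[
\ell_C(\lambda^rv)=(-1)^{r-1}r^{j-1}\ell_C(v)\equiv\langle\lambda^rv,\alpha_a\rangle .
\]
Both functionals vanish on $\delta$, by the claim and (R3). By (R2) they agree.
\end{proof}

The next lemma replaces the degree argument of \cite{Ly13}.

\begin{lem}\label{lem:orbit}
Let $\alpha\in\pi_{2i-1}(G)$ satisfy $\ell_C=\langle\cdot,\alpha\rangle\bmod p$. Then every class $y\in K^{-1}(G/C)$ pulls back to a multiple of $p$ in $K^{-1}(S^{2i-1})=\Z$ under $S^{2i-1}\xrightarrow{\alpha}G\to G/C$.
\end{lem}
\begin{proof}
For $x\in I(G)$ let $\beta x\in K^{-1}(G)\cong K^0(EG,G)$ be the pullback of $x\in K^0(BG,*)$. Its value on $\alpha$ is $\langle x,\alpha\rangle$, up to sign. By Hodgkin's theorem \cite{Ho67}, $\beta$ identifies $K^*(G)$ with the exterior algebra on the free abelian group $I(G)/I(G)^2$.

Consider the multiplicative $K$-theory spectral sequence of the principal $G$-bundle $G/C\simeq G\times_CEC\to BC$. It has $E_2=H^*(BC;\Z)\otimes K^*(G)$. The classes from the base are permanent cycles, because $H^*(BC;\Z)$ is concentrated in even degrees. By comparison with the universal bundle, the coboundary of $\beta x$ in $K^0(G\times_CEC,G)$ is the pullback of $x|_C$. Since $x|_C$ vanishes on the $(2j-1)$-skeleton, $\beta x$ survives to $E_{2j}$, and
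\[
d_{2j}(\beta x)=\ell_C(x)\otimes1\in H^{2j}(BC;\Z)\otimes K^0(G).
\]
Hence $E_{2j}=E_2$, and $d_{2j}$ is the derivation determined by this formula.

The restriction of $y$ to $G$ is a permanent cycle. Write it as $\beta x+y'$, where $y'$ has exterior degree at least $3$. The component of $d_{2j}(\beta x+y')=0$ in exterior degree zero gives $\ell_C(x)=0$. Products vanish on a sphere, so the value of $y$ on $\alpha$ is $\pm\langle x,\alpha\rangle\equiv0\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsionfree}]
Suppose that a subgroup $C$ of order $p$ fixes a point. The orbit map $o\colon G\to M$ through this point is $2p$-connected and factors through $G/C$.

We check the assumptions of Proposition \ref{prp:spherical}. We have $j>p$ by \eqref{eq:filtration}. For odd $p$, Lemma \ref{lem:small} takes care of exceptional factors. Let $p=2$, and suppose that a simple factor is exceptional or equal to $\Spin(m)$ with $m\geq7$. Then the generator of its third integral cohomology has nonzero square \cite{MT91}. This generator is the pullback of some $u\in H^3(M;\Z)$. Thus $u^2\neq0$ and $2u^2=0$, contrary to our assumption on $M$.

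Let $\alpha$ be given by Proposition \ref{prp:spherical}, and choose $x$ with $\ell_C(x)\neq0$. Give $M$ a finite cell structure. Since $o$ is $2i$-connected, the inclusion of the skeleton $M^{(2i)}$ lifts up to homotopy to a map $f\colon M^{(2i)}\to G$. Represent $o_*\alpha$ by a sphere in $M^{(2i-1)}$. As $o_*$ is injective in degree $2i-1$, the map $f$ takes this sphere to $\alpha$. So the value of $f^*\beta x$ on it is prime to $p$.

The differentials in the Atiyah--Hirzebruch spectral sequence of $M$ take values in torsion subgroups, so they vanish after localization at $p$. Therefore every $p$-local $K$-theory class on $M^{(2i-1)}$ that extends to $M^{(2i)}$ also extends to $M$. We obtain a class in $K^{-1}(M)$ whose value on $o_*\alpha$ is prime to $p$. Its pullback to $G/C$ contradicts Lemma \ref{lem:orbit}.
\end{proof}

From now on let $H\bq G$ be a $k$-connected biquotient orbifold with $k\geq60$, presented as in Lemma \ref{lem:reduction}, and let $\Gamma\subset G$ be an isotropy group. Call a simple factor \emph{large} if its rank exceeds $8$. Large factors are classical, and $\rho_1,\rho_2$ map large factors of $G$ into the product of the large factors of $H$. For $y\in I(H)$ and $\alpha\in\pi_{2i-1}(G)$ we have
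\begin{equation}\label{eq:vanishing}
(\rho_1^*y-\rho_2^*y)|_\Gamma=0,\qquad\langle\rho_1^*y-\rho_2^*y,\alpha\rangle=\langle y,o_*\alpha\rangle .
\end{equation}

\begin{prp}\label{prp:odd}
The group $\Gamma$ satisfies conditions (2) and (3) of Theorem \ref{thm:classification}.
\end{prp}
\begin{proof}
Let $C\subset\Gamma$ have odd prime order $p$. If $k\geq2p$, then $j>p$ by \eqref{eq:filtration}, and $2i\leq k$. Now suppose that $C$ is inverted by an element of $\Gamma$ and that $k\geq2p-2$. Then all restrictions $x|_C$ are self-conjugate, so $j$ and $i$ are even. Again we get $j>p$ and $2i\leq k$.

In both cases Lemma \ref{lem:small} and Proposition \ref{prp:spherical} yield a class $\alpha\in\pi_{2i-1}(G)$ representing $\ell_C$. It is not divisible by $p$, and it lies in large factors of size greater than $2p$. A factor of $H$ that receives a nontrivial homomorphism from one of these is again large of size greater than $2p$. By \eqref{eq:vanishing} we have $\langle y,o_*\alpha\rangle\equiv0\pmod p$ for all $y\in I(H)$, so (R1) shows that $o_*\alpha$ is divisible by $p$. This is impossible, as $o_*$ is bijective in degree $2i-1<k$.
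\end{proof}

At the prime $2$ this argument has to fail, by Theorem \ref{thm:stiefel}. We show that it can only fail in the way it does there. Let $t\in\Gamma$ be an involution, and let $\sigma$ be the sign character of $\langle t\rangle$. For $x\in I(G)$ write $x|_{\langle t\rangle}=n_t(x)(\sigma-1)$. Let $2^{e(t)}$ be the largest power of $2$ that divides all the integers $n_t(x)$. By \eqref{eq:filtration} we have $e(t)\geq30$.

\begin{lem}\label{lem:involution}
There is a factor $\Spin(m)$ of $G$ with $m\leq2e(t)+4$ in which the component of $t$ is $-1$.
\end{lem}
\begin{proof}
Suppose not, and write $n=n_t$ and $e=e(t)$. By Lemma \ref{lem:small}, $t$ has nontrivial components only in large factors. We evaluate $n$ on the generators listed in (R2).

Let $\Delta$ be an irreducible spin representation of a large factor $\Spin(m)$. We claim that $2^{e+2}$ divides $n(\Delta-\dim\Delta)$. This is clear if the component of $t$ is $1$. If it is $-1$, then $m\geq2e+5$ and $n(\Delta-\dim\Delta)=\dim\Delta=2^{\lfloor(m-1)/2\rfloor}$. Otherwise $m\geq n(v)\geq2^e$. The trace of an involution on $\Delta$ is $0$ or $\pm\dim\Delta$, so $n(\Delta-\dim\Delta)$ is a multiple of $\frac12\dim\Delta$. The claim follows.

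Next, $n(xy)=-2n(x)n(y)$ is divisible by $2^{e+2}$ for $x,y\in I(G)$. Finally, we have
\[
1-2\sum_{r\geq1}n(\lambda^rx)s^r=\Big(\frac{1-s}{1+s}\Big)^{n(x)}=\exp\Big(-2n(x)\sum_{r\text{ odd}}\frac{s^r}{r}\Big).
\]
Hence, modulo $2^{2e}$, the number $n(\lambda^rx)$ is $n(x)/r$ for odd $r$ and $0$ for even $r$.

For each large factor $G_a$, with reduced standard representation $v_a$, let $\gamma_a$ generate $\pi_7(G_a)$ with $c_a=\langle v_a,\gamma_a\rangle\in\{1,2\}$. By the above, some $n(v_a)$ is not divisible by $2^{e+1}$. So the largest power $2^f$ that divides all $n(v_a)/c_a$ has $f\in\{e-1,e\}$. The class
\[
\alpha=\sum_a\frac{n(v_a)}{2^fc_a}\,\gamma_a\in\pi_7(G)
\]
is not divisible by $2$. We claim that
\[
\langle x,\alpha\rangle\equiv n(x)/2^f\pmod4\qquad\text{for all }x\in I(G).
\]
Both sides vanish modulo $4$ on $I(G)^2$ and on the factors that are not large. They agree on $\lambda^rv_a$ by \eqref{eq:lambda}, since modulo $4$ we have $r^3\equiv1/r$ for odd $r$ and $r^3\equiv0$ for even $r$. For a spin representation, the expansion $\log\cosh(z/2)=z^2/8-z^4/192+\cdots$ in the Chern character gives
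\[
\langle\Delta-\dim\Delta,\gamma_a\rangle=-\tfrac{1}{16}\dim\Delta\cdot\langle v_a,\gamma_a\rangle .
\]
This is divisible by $4$, as $\dim\Delta\geq2^8$. So both sides vanish here as well, and the claim holds.

By \eqref{eq:vanishing} we now get $\langle y,o_*\alpha\rangle\equiv0\pmod4$ for all $y\in I(H)$. The class $o_*\alpha$ lies in the large factors of $H$, so it is divisible by $2$ by (R1). But $o_*$ is bijective on $\pi_7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By Theorem \ref{thm:existence} and Proposition \ref{prp:odd} it remains to show that $\Gamma$ satisfies (1).

Suppose that $g\in\Gamma$ has order $4$. By Lemma \ref{lem:involution} the component of $g$ in some factor $\Spin(m)$ has square $-1$. It therefore acts on $\R^m$ as an involution whose $(-1)$-eigenspace has dimension $c\equiv2\pmod4$. So $v(g)=-2c$ is not divisible by $8$. But by \eqref{eq:filtration} it is divisible by $(1-\sqrt{-1})^{31}$ in the Gaussian integers. This contradiction shows that a Sylow $2$-subgroup $S$ of $\Gamma$ is elementary abelian.

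Suppose that the normalizer of $S$ acts nontrivially on $S$. Then so does one of its elements $h$ of odd order. The group $T=[S,h]$ is nontrivial and satisfies $[T,h]=T$. Choose $t\in T\setminus\{1\}$ with $e(t)$ minimal, and let $\Spin(m)$ be the factor given by Lemma \ref{lem:involution}. For every $t'\in T\setminus\{1\}$ the multiplicity of the eigenvalue $-1$ of $t'$ on $\R^m$ is divisible by
\[
2^{e(t')}\geq2^{e(t)}>2e(t)+4\geq m,
\]
and hence it is zero. So the projection to $\Spin(m)$ maps $T$ onto the central subgroup $\{\pm1\}$. It then maps $[T,h]$ to $1$, which contradicts $[T,h]=T$.

Thus $S$ is central in its normalizer. By Burnside's transfer theorem it has a normal complement in $\Gamma$, and this is condition (1).
\end{proof}

\begin{thebibliography}{BtD85}

\bibitem[AA66]{AA66} J. F. Adams and M. F. Atiyah, \emph{$K$-theory and the Hopf invariant}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 31--38.

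\bibitem[At61]{At61} M. F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{9} (1961), 23--64.

\bibitem[Bo59]{Bo59} R. Bott, \emph{The stable homotopy of the classical groups}, Ann. of Math. (2) \textbf{70} (1959), 313--337.

\bibitem[Br72]{Br72} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

\bibitem[BtD85]{BtD85} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Grad. Texts in Math. 98, Springer, New York, 1985.

\bibitem[CR26]{CR26} N. Caballero and D. Rotmeister, \emph{Positively curved orbifolds from infinitesimally polar actions on $\Sp(2)$}, arXiv:2611.39759.

\bibitem[Da11]{Da11} M. W. Davis, \emph{Lectures on orbifolds and reflection groups}, in: Transformation groups and moduli spaces of curves, Adv. Lect. Math. 16, Int. Press, Somerville, MA, 2011, 63--93.

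\bibitem[FZ07]{FZ07} L. A. Florit and W. Ziller, \emph{Orbifold fibrations of Eschenburg spaces}, Geom. Dedicata \textbf{127} (2007), 159--175.

\bibitem[GG88]{GG88} D. Gromoll and K. Grove, \emph{The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. \textbf{28} (1988), 143--156.

\bibitem[Hae84]{Hae84} A. Haefliger, \emph{Groupo\"{\i}des d'holonomie et classifiants}, Ast\'erisque \textbf{116} (1984), 70--97.

\bibitem[Ho67]{Ho67} L. Hodgkin, \emph{On the $K$-theory of Lie groups}, Topology \textbf{6} (1967), 1--36.

\bibitem[Ke12]{Ke12} M. Kerin, \emph{On the curvature of biquotients}, Math. Ann. \textbf{352} (2012), 155--178.

\bibitem[LR23]{LR23} C. Lange and M. Radeschi, \emph{How highly connected can an orbifold be?}, Rev. Mat. Iberoam. \textbf{39} (2023), 2171--2186.

\bibitem[Ly13]{Ly13} A. Lytchak, \emph{On contractible orbifolds}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3303--3304.

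\bibitem[LW16]{LW16} A. Lytchak and B. Wilking, \emph{Riemannian foliations of spheres}, Geom. Topol. \textbf{20} (2016), 1257--1274.

\bibitem[MT91]{MT91} M. Mimura and H. Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr. 91, Amer. Math. Soc., Providence, RI, 1991.

\bibitem[To02]{To02} B. Totaro, \emph{Cheeger manifolds and the classification of biquotients}, J. Differential Geom. \textbf{61} (2002), 397--451.

\bibitem[Ye15]{Ye15} D. Yeroshkin, \emph{Orbifold biquotients of $SU(3)$}, Differential Geom. Appl. \textbf{42} (2015), 54--76.

\end{thebibliography}
\end{document}
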